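# The D'Angelo type of a generic real hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest order of contact between a generic real hypersurface and a holomorphic curve, smooth or singular. Let $n\ge2$, and set $\tau(n)=\lfloor(4n-5+\sqrt{8(n-1)^2+17})/2\rfloor$. Then (1) a generic smooth real hypersurface in a complex $n$-manifold has D'Angelo type at most $\tau(n)$ at every point. (2) The bound is attained on a nonempty open set of hypersurfaces. There is a similar sharp bound for families with any finite number of parameters. (3) A general real algebraic hypersurface of degree $d$ in $\mathbf C^n$ contains no germ of a holomorphic curve if and only if $\binom{d+2}2>4(n-1)$.

## 1. Introduction

In 1982, D'Angelo [4] introduced the following measure of the contact between a real hypersurface and holomorphic curves. Let $\rho$ be a smooth real function on a complex manifold of dimension $n\ge2$, and let $p$ be a zero of $\rho$. The **type** at $p$ is
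$$\Delta(\rho,p)=\sup_\gamma\ \nu(\rho\circ\gamma)/\nu(\gamma).$$
Here $\gamma$ runs over the nonconstant germs of holomorphic curves with $\gamma(0)=p$, the numerator is the order of vanishing at $0$, and $\nu(\gamma)$ is the order of $\gamma-p$. If $d\rho(p)\ne0$, then the type depends only on the hypersurface $\rho=0$. It extends the type that Kohn [13] defined for $n=2$, and Catlin [3] proved that its finiteness implies subelliptic estimates on pseudoconvex domains.

D'Angelo proved that the points of finite type form an open set. By his work and that of Diederich and Fornæss [6], a compact real-analytic hypersurface in $\mathbf C^n$ has finite type everywhere. These results leave a quantitative question: *how large can the type be on a generic hypersurface?* For $n=2$, an elementary count gives $4$. For $n\ge3$, we know of no published answer, nor of a published bound depending on $n$ alone.

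We answer the question for every $n$, and for families with any number $l$ of real parameters. The answer is
$$\tau(n,l)=\left\lfloor\frac{4n-5+\sqrt{8(n-1)^2+8l+17}}2\right\rfloor.$$
Write $\tau(n)=\tau(n,0)$. This number is $(2+\sqrt2)n+O(1)$, and its first values are these:

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\tau(n)$ | 4 | 7 | 10 | 13 | 16 | 20 | 23 |

In Section 2, we produce points of type at least $\tau(n,l)$ that no small perturbation removes. In Section 3, we prove that a generic family has no point of greater type. In Section 4, we find the degrees in which a general real algebraic hypersurface contains no holomorphic curve.

There are two difficulties. The first arises already for smooth curves. Contact of order $k$ imposes $\binom{k+1}2$ real conditions on the $(k-1)$-jet of a curve, and these jets depend on $2n+2(n-1)(k-1)$ real parameters. This count suggests the answer $4n-5$ for $n\ge3$, which is too large for $n\ge4$. The reason is that the last Taylor coefficients of the curve occur in too few of the equations. We therefore keep only the first $h$ coefficients, together with the equations involving no others, and optimize over $h$. A dual count, made on the cokernel of the linearized equations, shows that the result is sharp.

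The second difficulty is that singular curves can have greater contact than smooth ones. For D'Angelo's example $\operatorname{Re}z_3+|z_1^2-z_2^3|^2$, smooth curves have contact at most $6$ at the origin, yet the type is infinite. Smooth curves are known to suffice under additional hypotheses, such as convexity (McNeal [15]), or pseudoconvexity together with maximal smooth contact $4$ (McNeal and Mernik [16]). In general, curves of every multiplicity must be considered, and they depend on arbitrarily many parameters.

To handle them, we replace each curve by its osculating flag in a Veronese embedding. The flag at a singular point is the limit of the flags at nearby smooth points; this fact is classical (see [10, Ch. 2, §4]). So all the flags lie in one projective variety, whose dimension is bounded by the count for smooth curves. Closures of such families of flags also appear in the work of Bérczi and Szenes [1] on Thom polynomials.

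Counts of jets have been used in CR geometry by Forstnerič [8] and by Kossovskiy and Xiao [14] to prove generic nonembeddability theorems. In Section 4, we sort curves by the number of conditions they impose, as Katz [12] and Johnsen and Kleiman [11] did for rational curves of low degree on quintic threefolds. For real hypersurfaces, the number of conditions is quadratic in the Hilbert function, so no restriction on the curve is needed.

We treat contact with curves only, and not the higher $q$-types. Pseudoconvexity is never assumed. Our bound applies to the pseudoconvex members of a generic family, but we do not claim that it is sharp for them.

We close with our conventions. Throughout, $X$ is a complex manifold of dimension $n\ge2$, and $B$ is a smooth manifold of dimension $l\ge0$; both are second countable and nonempty. A **family** is a function $\rho\in C^\infty(X\times B,\mathbf R)$, and its members are the functions $\rho_s=\rho(\cdot,s)$. The space of families carries the Whitney topology. A **generic** family has a property if all those in some dense open set do. For $l=0$, the zero set of a generic $\rho$ is a smooth hypersurface, possibly empty.

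We write $J_k$ for the space of real-valued polynomials on $\mathbf C^n$ of degree at most $k$ in $z,\bar z$. It is also the space of $k$-jets at $0$. A **general** polynomial has a property if all those outside some proper real algebraic subset do.

Dimensions are real unless marked otherwise. We use freely the dimension theory of semialgebraic sets [2]. In particular, a semialgebraic set of positive codimension lies in a proper algebraic subset. Also, given a semialgebraic map with source $E$, the points whose fibers have dimension at least $e$ form a semialgebraic set of dimension at most $\dim E-e$.

## 2. Smooth curves

This section establishes the lower bound. Smooth curves suffice for it.

**Theorem (2.1).** *There is a nonempty open set of families $\rho$ with this property: for some $s\in B$ and some immersed holomorphic germ $\gamma$,*
$$d\rho_s(\gamma(0))\ne0\quad\text{and}\quad\nu(\rho_s\circ\gamma)\ge\tau(n,l).$$
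*If $X=\mathbf C^n$, $l=0$ and $d\ge\tau(n)$, then the polynomials in a nonempty open subset of $J_d$ have the same property.*

The proof uses the following notation:

- (a) $r=n-1$.
- (b) $N_k(h)$ is the number of pairs of integers $(i,j)$ with $0\le i,j<h$ and $i+j\le k$.
- (c) $c_k=\max\{N_k(h)-2r(h-1):1\le h\le k+1\}$.
- (d) $P_k$ is the ring $\mathbf C[t,\bar t]/(t,\bar t)^{k+1}$, and $H_k$ is its real subspace of real-valued elements. Elements are represented by polynomials of degree at most $k$.
- (e) $G_k$ is the space of pairs $(g,u)$, where $g=(g_1,\dots,g_r)\in P_k^{\,r}$ and $u$ is a real form of degree $k+1$ in $x=\operatorname{Re}t$ and $y=\operatorname{Im}t$.
- (f) For $(g,u)\in G_k$, the real linear map $L_{g,u}\colon(\mathbf C[t]_{\le k})^r\times\mathbf C\to H_k$ is
$$L_{g,u}(v,b)=\operatorname{Re}\sum_jg_jv_j+(\operatorname{Re}b)\,u_x+(\operatorname{Im}b)\,u_y.$$

The theorem results from two lemmas, which are proved afterwards.

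**Lemma (2.2).** *Let $k\ge1$.*

1. *We have $c_k>2n+l$ if and only if $k\ge\tau(n,l)$.*
2. *If $c_{k-1}>1$, then $c_k\ge c_{k-1}+2$.*

**Lemma (2.3).** *Let $k\ge1$. For $(g,u)$ outside a semialgebraic subset of $G_k$ of positive codimension, the cokernel of $L_{g,u}$ has dimension at most $\max\{0,c_k-2n\}$.*

To prove the theorem, set $k=\tau(n,l)-1$. Then $c_k\le2n+l$ by Lemma (2.2). By Lemma (2.3), we can choose $(g,u)$ with $g_1(0)\ne0$, and $\sigma_1,\dots,\sigma_l\in H_k$, such that the $\sigma_i$ and the image of $L_{g,u}$ span $H_k$. On $\mathbf C^n\times\mathbf R^l$, set
$$\rho^0_s(z)=u(z_1)+\operatorname{Re}\sum_{j=1}^rg_j(z_1)z_{j+1}+\sum_{i=1}^ls_i\sigma_i(z_1).$$
Its differential in $z$ is nonzero at the origin because $g_1(0)\ne0$. Using charts and a cutoff function, we get a family on $X\times B$ that agrees with $\rho^0$ near one point.

For any family $\rho$, and for small $(v,b,s)$, let $\Phi_\rho(v,b,s)\in H_k$ be the $k$-jet at $t=0$ of the function
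$$t\mapsto\rho_s(t+b,v_1(t),\dots,v_r(t)).$$
Then $\Phi_{\rho^0}(0)=0$, since $u$ is a form of degree $k+1$. The derivative of $\Phi_{\rho^0}$ at $0$ is
$$(v,b,s)\mapsto L_{g,u}(v,b)+\sum s_i\sigma_i,$$
which is surjective.

If $\rho$ is $C^{k+1}$-close to $\rho^0$ near the origin, then $\Phi_\rho$ is $C^1$-close to $\Phi_{\rho^0}$. So $\Phi_\rho$ has a zero $(v,b,s)$ near $0$, by the implicit function theorem. The curve $\gamma(t)=(t+b,v(t))$ is immersed, $d\rho_s(\gamma(0))\ne0$, and $\nu(\rho_s\circ\gamma)\ge k+1$. Finally, if $l=0$, then $\rho^0\in J_{k+1}$, and the last assertion follows. So the theorem holds, granted the lemmas.

**Proof of Lemma (2.2).** Set $\varphi(h)=N_k(h)-2r(h-1)$, so that $\varphi(1)=1$. Counting the pairs with $\max\{i,j\}=h$ gives
$$\varphi(h+1)-\varphi(h)=\min\{2h+1,\ 2(k-h+1)\}-2r\qquad(1\le h\le k).$$
This difference is positive exactly when $r\le h\le k-r$. Hence $c_k=1$ for $0\le k<2r$.

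For $k\ge2r$, the maximum of $\varphi$ occurs at $h=1$ or at $h=k-r+1$. In the latter case $2h>k$, so
$$N_k(h)=\binom{k+2}2-2\binom{r+1}2.$$
Therefore, for $k\ge2r$,
$$c_k=\max\{1,q_k\},\qquad\text{where }q_k=\binom{k+2}2-2rk+r(r-1).\tag{2-1}$$
In this range, $q_{k+1}-q_k=k+2-2r\ge2$. Part (2) follows.

To prove (1), view $q$ as a polynomial in its subscript. Then
$$2(q_{w-1}-2n-l)=w^2-(4r-1)w+2r^2-2r-4-2l.$$
The larger root of the right side is
$$\xi=\tfrac12\bigl(4r-1+\sqrt{8r^2+8l+17}\,\bigr),$$
and $\lfloor\xi\rfloor=\tau(n,l)$. The right side is negative at $w=2r+1$, because $q_{2r}=2-(r-1)^2$. So $\tau(n,l)\ge2r+1$, and both conditions in (1) fail for $k<2r$. For $k\ge2r$, we have $c_k>2n+l$ exactly when $k+1>\xi$, that is, when $k\ge\lfloor\xi\rfloor$. ∎

**Proof of Lemma (2.3).** Form the incidence set
$$E=\{(\lambda,g,u)\in H_k^*\times G_k:\ \lambda\circ L_{g,u}=0\}.$$
Its fiber over $(g,u)$ is the dual of the cokernel. So it is enough to show that
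$$\dim E\le\dim G_k+\max\{0,c_k-2n\}.\tag{2-2}$$
We estimate $\dim E$ by projecting to $H_k^*$. The part over $\lambda=0$ has dimension $\dim G_k$.

Let $\lambda\ne0$, and extend it to a complex linear form on $P_k$. Then $\lambda(t^j\bar t^i)$ is the conjugate of $\lambda(t^i\bar t^j)$. Define the *width* of $\lambda$ as the least $h$ such that $\lambda(t^i\bar t^j)=0$ whenever $i\ge h$. By symmetry, these values also vanish whenever $j\ge h$. So $1\le h\le k+1$, and the forms of width $h$ lie in a real vector space of dimension $N_k(h)$.

The equation $\lambda\circ L_{g,u}=0$ amounts to the two sets of conditions
$$\lambda(t^ag_j)=0\quad(0\le a<h,\ 1\le j\le r),\tag{2-3}$$
$$\lambda(u_x)=\lambda(u_y)=0.\tag{2-4}$$
Write $t^a\lambda$ for the form $f\mapsto\lambda(t^af)$. Since $t^{h-1}\lambda\ne0$ and $t^h\lambda=0$, the forms $\lambda,t\lambda,\dots,t^{h-1}\lambda$ are linearly independent over $\mathbf C$. Hence (2-3) imposes exactly $2rh$ real conditions on $g$. There are now two cases.

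First, suppose that $\lambda$ is nonzero on the forms of degree $k$. Every nonzero real operator $\alpha\partial_x+\beta\partial_y$ maps the real forms of degree $k+1$ onto those of degree $k$. So (2-4) imposes two independent conditions on $u$. The part of $E$ lying over these $\lambda$ of width $h$ therefore has dimension at most
$$\dim G_k+N_k(h)-2rh-2\le\dim G_k+c_k-2n.$$

Second, suppose that $\lambda$ vanishes on the forms of degree $k$. Then $h\le k$, and $\lambda$ lies in a space of dimension $N_{k-1}(h)$. The corresponding part of $E$ has dimension at most
$$\dim G_k+N_{k-1}(h)-2rh\le\dim G_k+c_{k-1}-2r.$$
If $c_{k-1}=1$, this number is less than $\dim G_k$. Otherwise, it is at most $\dim G_k+c_k-2n$ by Lemma (2.2)(2). Thus (2-2) holds. ∎

## 3. Singular curves

We turn to the upper bound, which must hold for curves of every multiplicity.

**Theorem (3.1).** *For a generic family $\rho$, we have $\Delta(\rho_s,p)\le\tau(n,l)$ for every $s\in B$ and every zero $p$ of $\rho_s$. If $d\ge\tau(n)$, then a general $\rho\in J_d$ has type at most $\tau(n)$ at each of its zeros in $\mathbf C^n$.*

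Fix $k\ge1$. A function has type greater than $k$ at $0$ exactly when some nonconstant germ $\gamma$ through $0$ satisfies
$$\nu(\rho\circ\gamma)>k\,\nu(\gamma).\tag{3-1}$$
This condition depends only on the $k$-jet of $\rho$, because a function vanishing to order $k+1$ pulls back to one vanishing to order at least $(k+1)\nu(\gamma)$. Let $T_k\subset J_k$ be the set of jets satisfying (3-1) for some $\gamma$. The main point is the following proposition.

**Proposition (3.2).** *The set $T_k$ lies in a closed semialgebraic subset $Z_k$ of $J_k$ of codimension at least $c_k$.*

To deduce the theorem, take $k=\tau(n,l)$. Then $c_k>2n+l$ by Lemma (2.2). The closure $\overline{T_k}$ is invariant under holomorphic changes of coordinates fixing $0$. So there is a well-defined closed subset $\Sigma$ of the jet bundle $J^k(X\times B,\mathbf R)$, consisting of the jets whose restriction to the $X$-direction lies in $\overline{T_k}$. The families whose $k$-jets avoid $\Sigma$ satisfy the asserted bound, and they form an open set in the Whitney topology.

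Cover $X$ by countably many charts. Over each chart, restriction to the $X$-direction is a submersion from the jet bundle onto $J_k$. Moreover, $Z_k$ is a finite union of submanifolds of codimension at least $c_k$. So $\Sigma$ lies in a countable union of submanifolds of codimension greater than $\dim(X\times B)$. By Thom's transversality theorem and the Baire property [9, Ch. II, §§3–4], the families whose jets avoid all these submanifolds are dense. The first assertion follows.

For the second, take $k=\tau(n)\le d$. For each $p\in\mathbf C^n$, the map $J_d\to J_k$ sending $\rho$ to its jet at $p$ is a linear surjection. So the pairs $(\rho,p)$ whose jet lies in $Z_k$ form a semialgebraic subset of $J_d\times\mathbf C^n$ of codimension greater than $2n$. Its projection to $J_d$ has positive codimension. So the theorem holds, granted the proposition.

To prove the proposition, fix $h$ with $1\le h\le k+1$, and introduce this notation:

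- (a) $V=\mathbf C[z_1,\dots,z_n]_{\le k}$, and $e_p\in V^*$ is evaluation at $p$.
- (b) $\mathrm{Fl}$ is the projective variety of flags $W_1\subset\dots\subset W_h$ in $V^*$ with $\dim_{\mathbf C}W_i=i$.
- (c) $S\subset\mathrm{Fl}$ is the set of osculating flags of immersed germs $\delta$, through arbitrary points of $\mathbf C^n$. In such a flag, $W_i$ is spanned by the derivatives of order less than $i$ of $t\mapsto e_{\delta(t)}$ at $t=0$.
- (d) $Y$ is the set of flags in the Zariski closure $\overline S$ such that, for each $i$, the space $W_i$ annihilates all monomials of degree at least $i$.
- (e) For $\rho=\sum\rho_{\alpha\beta}z^\alpha\bar z^\beta$ in $J_k\otimes\mathbf C$, and for $\lambda,\mu\in V^*$,
$$\rho[\lambda,\mu]=\sum\rho_{\alpha\beta}\,\lambda(z^\alpha)\,\overline{\mu(z^\beta)}.$$

The derivatives in (c) are indeed independent. To see it, test them on the powers $1,f,\dots,f^{h-1}$ of an affine linear function $f$ with $\nu(f\circ\delta)=1$.

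Call $\rho\in J_k$ **incident** to a flag $W$ if
$$\rho[W_{i+1},W_{j+1}]=0\quad\text{whenever }0\le i,j<h\text{ and }i+j\le k.$$

**Lemma (3.3).** *The set $Y$ is a projective algebraic set of complex dimension at most $r(h-1)$. For each $W\in Y$, the jets incident to $W$ form a linear subspace of $J_k$ of codimension $N_k(h)$.*

**Lemma (3.4).** *Every $\rho\in T_k$ is incident to some flag in $Y$.*

Granted these lemmas, choose $h$ so that $N_k(h)-2r(h-1)=c_k$. The incident pairs form a closed semialgebraic subset of $Y\times J_k$, of dimension at most
$$2r(h-1)+\dim J_k-N_k(h)=\dim J_k-c_k.$$
Let $Z_k$ be its projection to $J_k$. Then $Z_k$ is semialgebraic, it is closed because $Y$ is compact, and it contains $T_k$. So it remains only to prove the lemmas.

**Proof of Lemma (3.3).** The osculating flag of an immersed germ depends only on its $(h-1)$-jet, and it is unchanged by reparametrization. We may reparametrize so that one coordinate of the germ is a constant plus $t$. The jet is then given by its base point and by $h-1$ coefficients in each of the other $r$ coordinates. Hence $S$ is the union of the images of $n$ morphisms from $\mathbf C^{n+r(h-1)}$, and
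$$\dim_{\mathbf C}\overline S\le n+r(h-1).$$

By definition, $Y$ is Zariski closed in $\overline S$. The translations of $\mathbf C^n$ act on $V$, and they preserve $S$ and $\overline S$. Every flag in $Y$ has $W_1=\mathbf Ce_0$, so its translate by $p$ has $W_1=\mathbf Ce_p$. This line determines $p$, since $k\ge1$. Therefore the action map $\mathbf C^n\times Y\to\overline S$ is injective, and $\dim_{\mathbf C}Y\le r(h-1)$.

Now fix $W\in Y$. Choose $\lambda_0,\dots,\lambda_{h-1}$ so that the first $i$ of them form a basis of $W_i$ for each $i$. Incidence is defined by the $N_k(h)$ equations
$$\rho[\lambda_i,\lambda_j]=0\qquad(0\le i,j<h,\ \ i+j\le k).\tag{3-2}$$
The forms $\lambda_i\otimes\bar\lambda_j$ are linearly independent on $V\otimes\overline V$. Since $W\in Y$, the form $\lambda_i\otimes\bar\lambda_j$ annihilates $z^\alpha\bar z^\beta$ whenever $|\alpha|+|\beta|>i+j$. Hence those with $i+j\le k$ annihilate every monomial of total degree greater than $k$, and so they remain independent on $J_k\otimes\mathbf C$.

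Finally, $\bar\rho[\lambda_i,\lambda_j]$ is the conjugate of $\rho[\lambda_j,\lambda_i]$. So the complex solution space of (3-2) is stable under conjugation. Its real points therefore have codimension $N_k(h)$ in $J_k$. ∎

**Proof of Lemma (3.4).** Let $\gamma$ satisfy (3-1), and set $m=\nu(\gamma)$. Let
$$0=a_0<a_1<\dots<a_M$$
be the orders of the nonzero functions $f\circ\gamma$ with $f\in V$. Some coordinate has order $m$ along $\gamma$, and its powers show that $0,m,\dots,km$ occur in this list. Hence $M\ge k$, and
$$a_i\le im\qquad(0\le i\le k).\tag{3-3}$$

Let $\lambda_i(f)$ be the coefficient of $t^{a_i}$ in $f\circ\gamma$. By row reduction, there are $f_0,\dots,f_M\in V$ such that $y_i=f_i\circ\gamma$ has order $a_i$ and $\lambda_j(f_i)=\delta_{ij}$. In particular, the $\lambda_i$ are independent. Define a flag $W$ by
$$W_i=\langle\lambda_0,\dots,\lambda_{i-1}\rangle\qquad(1\le i\le h).$$

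The number $\rho[\lambda_i,\lambda_j]$ is the coefficient of $t^{a_i}\bar t^{a_j}$ in $\rho\circ\gamma$. If $i+j\le k$, then $a_i+a_j\le km$ by (3-3), so this coefficient vanishes by (3-1). Thus $\rho$ is incident to $W$.

A monomial of degree at least $i$ has order at least $im$ along $\gamma$, and $im>a_{i-1}$ by (3-3). So $W_i$ annihilates it. To see that $W\in Y$, it now suffices to show that $W\in\overline S$.

For $f\in V$, the function $f\circ\gamma-\sum\lambda_j(f)y_j$ is the pullback of an element of $V$, and its coefficient of every $t^{a_j}$ is zero. So it vanishes identically. In other words, the curve $w(t)=e_{\gamma(t)}$ in $V^*$ is given by
$$w(t)=\sum_jy_j(t)\lambda_j.$$
Consequently,
$$w\wedge w'\wedge\dots\wedge w^{(i-1)}=\sum_{j_1<\dots<j_i}\operatorname{Wr}(y_{j_1},\dots,y_{j_i})\ \lambda_{j_1}\wedge\dots\wedge\lambda_{j_i}.\tag{3-4}$$
The Wronskian in (3-4) has leading term
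$$\prod_{\alpha<\beta}(a_{j_\beta}-a_{j_\alpha})\cdot t^{\,a_{j_1}+\dots+a_{j_i}-\binom i2}.$$
So the term indexed by $(0,1,\dots,i-1)$ has strictly smaller order than every other.

For small $t\ne0$, we have $\gamma'(t)\ne0$. So the osculating flag of $\gamma$ at $t$ lies in $S$, and (3-4) is the Plücker vector of its $i$th member. As $t\to0$, that member therefore tends to $W_i$. Hence $W\in\overline S$. This proves the lemma, and with it Proposition (3.2) and Theorem (3.1). ∎

**Corollary (3.5).**

1. *On a nonempty open set of families, the largest type is exactly $\tau(n,l)$, and a smooth curve attains it.*
2. *For $d\ge\tau(n)$, the largest type is exactly $\tau(n)$ on a nonempty open subset of $J_d$.*
3. *If $c_k\ge2n$, then the codimension in Proposition (3.2) cannot be improved. Indeed, the jets satisfying (3-1) for some immersed $\gamma$ already form a semialgebraic set of codimension exactly $c_k$.*

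**Proof.** For (1) and (2), intersect the open sets of Theorem (2.1) with the dense open sets of Theorem (3.1).

For (3), call the set $R_k$. It is semialgebraic, since only the $k$-jet of an immersed $\gamma$ matters. Its codimension is at least $c_k$ by Proposition (3.2). Set $l=c_k-2n$; then $k<\tau(n,l)$ by Lemma (2.2). If the codimension exceeded $c_k$, then, by transversality, a dense set of families on $\mathbf C^n\times\mathbf R^l$ would have no jet in $R_k$. That contradicts Theorem (2.1). ∎

## 4. Curves on algebraic hypersurfaces

By Theorem (3.1), a general real algebraic hypersurface of degree at least $\tau(n)$ contains no holomorphic curve. In fact, degree about $\sqrt{8n}$ suffices, and the threshold is set by lines.

**Theorem (4.1).** *Let $d\ge1$, and set $D=\binom{d+2}2$.*

1. *If $D>4(n-1)$, then the zero set of a general $\rho\in J_d$ contains no nonconstant germ of a holomorphic curve.*
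2. *If $D\le4(n-1)$, then the zero set of every $\rho$ in some nonempty open subset of $J_d$ contains a complex affine line.*

A real-analytic hypersurface has infinite type at a point exactly when it contains a germ of a holomorphic curve through that point; this is a theorem of D'Angelo (see [5] or [7, Thm. 1]). So in Case (1), a general hypersurface has finite type everywhere. We do not determine its largest type when $d<\tau(n)$.

To prove (1), note that its hypothesis forces $d\ge2$. Let $\gamma$ be a nonconstant holomorphic map from a disc about $0$ into the zero set of $\rho$. Let $p$ be the complex dimension of the affine span of its image.

If $p=1$, then $\rho$ vanishes on an open subset of a complex line, and so on the whole line. The lines form a manifold of dimension $4(n-1)$, and each imposes $D$ linear conditions on $\rho$. So these $\rho$ form a semialgebraic set of positive codimension.

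For $p\ge2$, we use the next lemma. Set $\beta=\binom{d-2}2$, so that $D=\beta+4d-2$, and set
$$Q(p)=(\beta+1)p^2+(4d-6)p+1.$$

**Lemma (4.2).** *Let $d\ge2$ and $2\le p\le n$. The $\rho\in J_d$ that vanish on some holomorphic curve spanning an affine $p$-plane lie in a semialgebraic set of codimension at least $Q(p)-2(p+1)(n-1)$.*

Since $2(n-1)<D/2$, Part (1) follows from the lemma once we check that $Q(p)\ge(p+1)D/2$. If $d=2$, then $D=6$ and $Q(p)=(p+1)^2\ge3(p+1)$. If $d\ge3$, then, as $p\ge2$,
$$Q(p)\ge p(2\beta+4d-4)\ge\tfrac34\,p(\beta+4d-2)\ge\tfrac12(p+1)D.$$

**Proof of Lemma (4.2).** Let $\gamma$ be such a curve for $\rho$. Let $V_a$ be the space of holomorphic polynomials of degree at most $a$, and let $h_a$ be the complex dimension of its pullback under $\gamma$. Then $h_0=1$ and $h_1=p+1$. Set $\delta_0=1$, and $\delta_a=h_a-h_{a-1}$ for $a\ge1$.

The orders at $0$ of the nonzero pullbacks from $V_a$ form a set $A_a$ of $h_a$ integers, and $A_a\supset A_{a-1}+A_1$. Nonempty finite sets of integers satisfy $|A+A'|\ge|A|+|A'|-1$. So, setting $h=h_{d-1}$, we get
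$$\delta_a\ge p\quad(a\ge1),\qquad h\ge p(d-1)+1.\tag{4-1}$$

There are only finitely many possible sequences $(h_0,\dots,h_{d-1})$, so fix one. Let $\Xi$ be the constructible set of $x=(x_1,\dots,x_h)\in(\mathbf C^n)^h$ such that, for each $a\le d-1$, the image $U_a$ of the evaluation map $V_a\to\mathbf C^h$ has dimension $h_a$. Every such tuple spans an affine $p$-plane, and so
$$\dim\Xi\le2(p+1)(n-p)+2ph.$$
Write $\rho(z,\bar w)$ for the polarization of $\rho$, and form the incidence set
$$E=\{(x,\rho)\in\Xi\times J_d:\ \rho(x_i,\bar x_j)=0\text{ for all }i,j\}.$$

Consider first the fiber of $E$ over $x\in\Xi$. The image of $J_d\otimes\mathbf C$ under evaluation at the pairs $(x_i,\bar x_j)$ is
$$\sum_{a+b\le d}U_a\otimes\overline{U_b}\ \subset\ \mathbf C^h\otimes\mathbf C^h,$$
where $U_d=U_{d-1}=\mathbf C^h$. Using a basis adapted to the filtration by the $U_a$, we find that this image has complex dimension
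$$C=\sum_{\substack{0\le a,b\le d-1\\ a+b\le d}}\delta_a\delta_b.$$
The kernel is stable under conjugation, so the fiber has codimension $C$ in $J_d$.

The terms of $C$ with $\min\{a,b\}\le1$ sum to $2(p+1)h-(p+1)^2$. There are $\beta$ other terms, and each is at least $p^2$ by (4-1). Thus
$$C\ge2(p+1)h-(p+1)^2+\beta p^2.\tag{4-2}$$

Consider next the fiber of $E$ over our $\rho$. The function $\rho(\gamma(t),\overline{\gamma(s)})$ is holomorphic in $(t,\bar s)$ and vanishes for $s=t$, so it vanishes identically. Let $y_1,\dots,y_h$ be a basis of the pullback of $V_{d-1}$. On a dense open set of tuples $(t_1,\dots,t_h)$, we have $\det(y_i(t_j))\ne0$ and $\gamma'(t_j)\ne0$ for all $j$.

For these tuples, an element of $V_{d-1}$ that vanishes at every $\gamma(t_j)$ vanishes along $\gamma$. Hence $(\gamma(t_1),\dots,\gamma(t_h))$ lies in $\Xi$, and in the fiber over $\rho$. So this fiber has dimension at least $2h$.

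The polynomials whose fiber has dimension at least $2h$ form a semialgebraic set of codimension at least $C+2h-\dim\Xi$. By (4-2) and then (4-1),
$$\begin{aligned}
C+2h-\dim\Xi&\ge4h-(p+1)^2+\beta p^2-2(p+1)(n-p)\\
&\ge Q(p)-2(p+1)(n-1).
\end{aligned}$$
The lemma is proved, and so is Part (1) of the theorem. ∎

It remains to prove (2). If $d=1$, then every real hyperplane contains a complex line, as $n\ge2$. So assume $d\ge2$, and recall that $r=n-1$. View $P_{d-1}$ as the subspace of $P_d$ of polynomials of degree less than $d$.

**Lemma (4.3).** *If $d\ge2$ and $D\le4r$, then for some $g\in P_{d-1}^{\,r}$ the map*
$$(\mathbf C[t]_{\le1})^r\to H_d,\qquad v\mapsto\operatorname{Re}\sum g_jv_j,$$
*is surjective.*

Given such a $g$, set $\rho^0=\operatorname{Re}\sum g_j(z_1)z_{j+1}$, which lies in $J_d$. For $\rho\in J_d$, let $\Psi_\rho(v)\in H_d$ be the restriction of $\rho$ to the line $t\mapsto(t,v(t))$. Then $\Psi_{\rho^0}$ is the linear surjection of the lemma. By the implicit function theorem, $\Psi_\rho$ has a zero for every $\rho$ near $\rho^0$, and (2) follows.

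**Proof of Lemma (4.3).** A nonzero $\lambda\in H_d^*$ annihilates the image exactly when $\lambda(g_j)=\lambda(tg_j)=0$ for all $j$. Consider the two complex linear forms $f\mapsto\lambda(f)$ and $f\mapsto\lambda(tf)$ on $P_{d-1}$. They are not both zero, since $\lambda$ is real and
$$P_d=P_{d-1}+tP_{d-1}+\bar tP_{d-1}.$$

If the two forms are independent, then $\lambda$ imposes $4r$ real conditions on $g$. These $\lambda$ form a set of dimension at most $D$, and $D\le4r$.

If they are dependent, then $\lambda$ imposes $2r$ real conditions. In this case, $\lambda$ annihilates $(a+bt)P_{d-1}$ and its conjugate, for some $(a,b)\ne(0,0)$. There are two possibilities.

- If $b\ne0$, then $\lambda$ is a real multiple of evaluation at $t=-a/b$. Such $\lambda$ form a set of dimension $3$.
- If $b=0$, then $\lambda$ annihilates $P_{d-1}$. Such $\lambda$ form a set of dimension $d+1$.

Since $d\ge2$, we have $3\le d+1\le D/2\le2r$.

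In every case, the number of conditions is at least the dimension of the set of $\lambda$. So the pairs $(\lambda,g)$, with $\lambda\ne0$ annihilating the image, form a set of dimension at most $\dim P_{d-1}^{\,r}$. Each nonempty fiber over a point $g$ has dimension at least $1$, because $\lambda$ can be scaled. Hence some fiber is empty. This proves the lemma and completes the proof of Theorem (4.1). ∎
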